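\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Peak interpolation without commutation]{Noncommutative peak interpolation without commutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Blecher's noncommutative peak interpolation theorem produces an element of an operator algebra which agrees with a given element $b$ on a closed projection $q$ and is dominated by a control $d$. It assumes that $b$ and $d$ commute with $q$. We replace both assumptions by one inequality, which restricts the commutator of $q$ with $bd^{-1}b^*$ only where the constraint is nearly tight. We prove that this inequality is optimal in a precise sense, and that the exact threshold for the decay of the commutator is a Dini condition. We also allow $b$ to lie outside the algebra, and the algebra to be replaced by a subspace. In particular we show that Bishop's peak interpolation-set theorem holds for every closed null projection, which answers a question of Blecher.
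\end{abstract}

\section{Introduction}

\noindent Throughout, an operator algebra is a closed subalgebra $A$ of a unital $C^*$-algebra $B$, and $A^1 = A + {\mathbb C}1_B$. When $B = C(K)$, peak interpolation starts from a closed set $E \subset K$ whose characteristic function lies in $A^{\perp\perp}$, a function $b \in A$, and a strictly positive $d \in C(K)$ with $|b|^2 \leq d$ on $E$. It produces a function $g \in A$ which equals $b$ on $E$ and satisfies $|g|^2 \leq d$ on all of $K$ (see \cite{Bish} and \cite[II.12.5]{Gam}). In the noncommutative theory, begun by Hay \cite{Hay}, the set $E$ becomes a projection $q \in (A^1)^{\perp\perp} \subset B^{**}$ which is closed in the sense of Akemann \cite{Ake}. Given $b \in A$ and an invertible positive $d \in B$, one looks for $g \in A$ with
\begin{equation} \label{problem}
qg = qb, \qquad g^*g \leq d .
\end{equation}
For such a $g$ we have $b^*qb = g^*qg$, so the condition $b^*qb \leq d$ is necessary.

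Hay showed that this condition suffices if $d$ is replaced by $d + \epsilon 1$ in (\ref{problem}) \cite[Proposition 3.2]{Hay}. Blecher removed the $\epsilon$ under the assumption that $b$ and $d$ both commute with $q$ \cite[Theorem 3.4]{Bnpi}. Some assumption is needed: Blecher and Read gave a counterexample with $d = 1$ \cite[Corollary 2.4]{BRII}, and concluded that further progress would have to rest on commutativity. The theory has since been refined and applied in \cite{BRord,Bbish,BC}, among other places. As far as we know, the exact interpolation theorems available for general operator algebras all keep commutation hypotheses.

Here we determine how much commutation is needed. Put $p = 1-q$ and
\begin{equation} \label{data}
T = bd^{-1}b^*, \qquad \Delta = q - qTq, \qquad \Gamma = qTp .
\end{equation}
The necessary condition says that $\Delta \geq 0$, and $\Gamma - \Gamma^*$ is the commutator $qT - Tq$. Our main result, Theorem \ref{main}, is that (\ref{problem}) can be solved provided that $\Delta \geq 0$ and
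\begin{equation} \label{negl}
\text{for every } \epsilon > 0 \text{ there is a } C \geq 0 \text{ with } \ \Gamma\Gamma^* \leq \epsilon \Delta + C \Delta^2 .
\end{equation}
Informally, the commutator should be $o(\Delta^{\frac12})$ where $\Delta$ is small, and it is unrestricted elsewhere. In Blecher's theorem $\Gamma = 0$, while Hay's result for algebras is the case that $\Delta$ is invertible in $qB^{**}q$. Our solution has the form $g = ub$, where $u \in A^1$ is an invertible contraction which is as close as desired to being positive.

Condition (\ref{negl}) is not necessary for each individual problem. For instance, if $A = B$ then (\ref{problem}) is solvable whenever $b^*qb \leq d$, because closed one-sided ideals in $C^*$-algebras are proximinal \cite{Brown}. However, we show in Theorem \ref{sharp} that (\ref{negl}) is the weakest sufficient condition which is preserved when the norms $\Vert \varphi(\Delta)\Gamma \Vert$, for $\varphi \in C[0,1]$, are decreased. In particular, a bound $\Vert \chi_{[0,t]}(\Delta)\, \Gamma \Vert \leq \omega(t)$, with $\omega$ nondecreasing, guarantees a solution if and only if $\int_0^1 \omega(t)^2 t^{-2} \, dt < \infty$. Thus $\omega(t) = t^\alpha$ is enough exactly when $\alpha > \frac12$.

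Section 3 treats data $b \in B$, as in Bishop's original theorem. A projection $q$ is called {\em $A$-null} if $qB \subset A^{\perp\perp}$ (see \cite{CT,BC}). Blecher asked whether, for a closed $A$-null $q$, the conclusion of \cite[Theorem 3.4]{Bnpi} holds for all $b \in B$ commuting with $q$. He proved this under each of five additional hypotheses \cite[Corollary 2.3 and Remark 3 after it]{Bbish}. We have not found the question answered elsewhere. We show that the answer is yes, and we prove a version for subspaces, as suggested in Remark 1 there.

Our method is successive approximation, in the tradition of \cite{Bish,Gam,Brown}, combined with the usual Hahn--Banach passage from $B^{**}$ to $B$. The new ingredient is a Schur complement estimate, which turns an approximate solution into a nearby exact solution in $B^{**}$. The form of (\ref{negl}) is modelled on infinitesimal relative boundedness in perturbation theory, and the examples in Section 4 develop the mechanism of \cite[Theorem 2.3]{BRII}.

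We end with our conventions; general background may be found in \cite{BLM}. For a subspace $X \subset B$ we identify $X^{\perp\perp}$ with the weak* closure of $X$ in $B^{**}$, and with $X^{**}$. A projection in $B^{**}$ is {\em open} if it is the weak* limit of an increasing net in $B_+$, and $q$ is {\em closed} if $1-q$ is open. The letter $p$ always denotes $1-q$, and `cai' stands for contractive approximate identity. We call a bounded set $S \subset B$ {\em $\sigma$-convex} if it contains all countable convex combinations of its elements. The image of a closed bounded convex set under a bounded real-linear map is $\sigma$-convex.

\section{Negligible commutators and peak interpolation}

Let $\Delta$ be a positive operator on a Hilbert space $H$, and let $\Gamma$ be a bounded operator with range in $H$. We say that $\Gamma$ is {\em negligible for} $\Delta$ if (\ref{negl}) holds. A family of such operators $\Gamma$ is {\em uniformly negligible} if for each $\epsilon$ one constant $C$ serves for all of them. For $\Delta \in qB^{**}q$ and $\Gamma \in qB^{**}$ we take $H$ to be the range of $q$ in the universal representation. Write $E(t) = \chi_{[0,t]}(\Delta)$, and
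$$\rho(t) = \sup_{\sigma > 0} \, \Vert (\Delta + \sigma)^{-\frac12} E(t) \Gamma \Vert \in [0,\infty], \qquad t > 0 .$$
This is a nondecreasing function of $t$. For any nondecreasing $\omega : (0,1] \to [0,\infty)$, comparison on dyadic intervals shows that
\begin{equation} \label{dyadic}
\int_0^1 \frac{\omega(t)^2}{t^2} \, dt < \infty \quad \Longleftrightarrow \quad \sum_{j \geq 1} 2^j \, \omega(2^{-j})^2 < \infty .
\end{equation}

\begin{lemma} \label{dini}
The operator $\Gamma$ is negligible for $\Delta$ if and only if $\rho(t) \to 0$ as $t \to 0$. This is the case if $\int_0^1 \Vert E(t)\Gamma \Vert^2 \, t^{-2} \, dt < \infty$.
\end{lemma}

\begin{proof}
The inequality in (\ref{negl}) gives $\rho(t)^2 \leq \epsilon + Ct$, which proves one direction. Conversely, suppose that $\rho(t)^2 \leq \epsilon$, and put $E = E(t)$ and $F = 1-E$. Then $E\Gamma\Gamma^*E \leq \epsilon(\Delta + \sigma)$ for all $\sigma > 0$, and $F \leq t^{-2}\Delta^2$. Hence
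$$\Gamma\Gamma^* \leq 2E\Gamma\Gamma^*E + 2F\Gamma\Gamma^*F \leq 2\epsilon\Delta + 2\Vert \Gamma \Vert^2 t^{-2} \Delta^2 .$$
If the integral is finite, put $\omega_j = \Vert E(2^{-j})\Gamma \Vert$. Then $\sum_j 2^j\omega_j^2 < \infty$ by (\ref{dyadic}), and in particular $E(0)\Gamma = 0$. Splitting $(0,2^{-n}]$ into the intervals $(2^{-j-1},2^{-j}]$ gives $\rho(2^{-n})^2 \leq \sum_{j \geq n} 2^{j+1}\omega_j^2 \to 0$.
\end{proof}

The next lemma shows that an approximate solution becomes exact, in $B^{**}$, after its part off $q$ is shrunk slightly.

\begin{lemma} \label{schur}
Let $q \in B^{**}$ be a projection and let $w \in B^{**}$. Suppose that $z = qw$ is a contraction, and put $\Delta = q - zz^*$ and $\Gamma = zw^*p$. Suppose also that $\Gamma\Gamma^* \leq \epsilon\Delta + C\Delta^2$ and $\Vert w \Vert^2 \leq 1 + \delta$, where $\epsilon, \delta > 0$ and $C \geq 0$. Then $\Vert z + \theta pw \Vert \leq 1$ for every $\theta \geq 0$ with $\theta^2(1 + \delta + \epsilon + C\delta) \leq 1$.
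\end{lemma}

\begin{proof}
Put $W = pww^*p$. With respect to $1 = q + p$ we have
$$0 \leq (1+\delta)1 - ww^* = \begin{pmatrix} \Delta + \delta q & -\Gamma \\ -\Gamma^* & (1+\delta)p - W \end{pmatrix} .$$
Taking the Schur complement, with the inverse computed in $qB^{**}q$, gives
$$W + \Gamma^*(\Delta + \delta q)^{-1}\Gamma \leq (1+\delta)p .$$
By Douglas' factorization lemma \cite{Dou} in the von Neumann algebra $B^{**}$, there is a contraction $V = qVp$ such that $\Gamma = \Delta^{\frac12}K$, where $K = (\epsilon q + C\Delta)^{\frac12}V$. Since $\delta(\epsilon + C\lambda)/(\lambda + \delta) \leq \epsilon + C\delta$ for $\lambda \geq 0$, we have
$$K^*K - \Gamma^*(\Delta + \delta q)^{-1}\Gamma = \delta \, V^*(\epsilon q + C\Delta)(\Delta + \delta q)^{-1}V \leq (\epsilon + C\delta)p .$$
Thus $W + K^*K \leq (1 + \delta + \epsilon + C\delta)p$. For $y = z + \theta pw$ it follows that
\begin{align*}
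1 - yy^* &= \Delta - \theta\Gamma - \theta\Gamma^* + p - \theta^2 W \\
&= (\Delta^{\frac12} - \theta K)^*(\Delta^{\frac12} - \theta K) + p - \theta^2(W + K^*K) \geq 0 . \qedhere
\end{align*}
\end{proof}

We now return from $B^{**}$ to $B$. Both of our interpolation theorems rest on the following lemma.

\begin{lemma} \label{convex}
Let $q \in B^{**}$ be a projection, let $S \subset B$ be bounded and $\sigma$-convex, and let $z$ be a contraction in the weak* closure of $S$ with $qs = z$ for all $s \in S$. Suppose that the family $\{ zs^*p : s \in S \}$ is uniformly negligible for $q - zz^*$. Then for each $s \in S$ the number
$$\theta_1 = \max \{ \theta \in [0,1] : \Vert z + \theta ps \Vert \leq 1 \}$$
is positive, and for each $\theta \in (0,\theta_1)$ there exists $s' \in S$ with $\Vert \theta s + (1-\theta)s' \Vert \leq 1$. In particular, $S$ contains a contraction.
\end{lemma}

\begin{proof}
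Lemma \ref{schur}, applied with a large $\delta$, shows that $\theta_1 > 0$. Choose $\theta_2, \theta_3, \ldots$ in $(0,1)$ with $\prod_{k \geq 1}\theta_k = \theta$. For $k \geq 2$, choose $\epsilon > 0$ with $\theta_k^2(1 + 2\epsilon) \leq 1$, take the matching constant $C$ for our family, and choose $\delta_k \in (0,\frac1k)$ with $(1+C)\delta_k \leq \epsilon$. By Lemma \ref{schur},
\begin{equation} \label{step}
w \in S, \ \ \Vert w \Vert^2 \leq 1 + \delta_k \quad \Longrightarrow \quad \Vert z + \theta_k pw \Vert \leq 1 .
\end{equation}

We construct $s_k \in S$ with $\Vert z + \theta_k ps_k \Vert \leq 1$, starting from $s_1 = s$. Given $s_k$, the contraction $z + \theta_k ps_k = \theta_k s_k + (1-\theta_k)z$ lies in the weak* closure of the convex set $\theta_k s_k + (1-\theta_k)S$. This set must meet every open ball of radius $R > 1$ about $0$. Otherwise the Hahn--Banach theorem would give a norm one functional whose real part is at least $R$ on the set, and hence on its weak* closure. So there exists $r_k \in S$ such that
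$$s_{k+1} = \theta_k s_k + (1-\theta_k)r_k \in S$$
satisfies $\Vert s_{k+1} \Vert^2 \leq 1 + \delta_{k+1}$. By (\ref{step}) the construction can continue.

Unwinding the recursion gives
$$s_{n+1} = \theta_1 \cdots \theta_n \, s + \sum_{k=1}^n (1-\theta_k) \, \theta_{k+1} \cdots \theta_n \, r_k .$$
Put $\pi_k = \prod_{j \geq k}\theta_j$. Since $S$ is bounded and $\sum_k (1-\theta_k) < \infty$, the sequence $(s_n)$ converges in norm to $\theta s + \sum_{k \geq 1}(\pi_{k+1} - \pi_k)r_k$. This limit is a contraction, because $\delta_n \to 0$. The coefficients $\pi_{k+1} - \pi_k$ are nonnegative with sum $1-\theta$, so by $\sigma$-convexity the limit equals $\theta s + (1-\theta)s'$ for some $s' \in S$.
\end{proof}

For the rest of this section $A$ is a closed subalgebra of $B$, and $q$ is a closed projection in $(A^1)^{\perp\perp}$. We use two known facts. First, the algebra $D = \{ a \in A^1 : a = pap \}$ has a cai, and every cai for $D$ converges weak* to $p$. This is Hay's theorem, in the form given in \cite[Section 2]{BHN} (see also \cite[Section 3]{Bnpi}). Second, for each $\eta > 0$, an operator algebra with a cai has a cai $(e_t)$ with $\Vert 1 - 2e_t \Vert \leq 1$ and $\Vert e_t - e_t^* \Vert \leq \eta$. This is Read's theorem \cite{Read}, as refined in \cite[Theorem 2.4]{BRI}. Consider the closed convex set
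$$U_\eta = \{ u \in A^1 : qu = uq = q, \ \Vert 1 - 2u \Vert \leq 1, \ \Vert u - u^* \Vert \leq \eta \} .$$
It contains $1$, and it contains $1 - e_t$ for such a cai of $D$. Hence $q$ is in its weak* closure. Each $u \in U_\eta$ satisfies $\Vert u \Vert \leq 1$, $\Vert 1-u \Vert \leq 1$ and $u + u^* \geq 0$.

\begin{theorem}[Peak interpolation without commutation] \label{main}
Let $A$ be a closed subalgebra of a unital $C^*$-algebra $B$, and let $q$ be a closed projection in $B^{**}$ lying in $(A^1)^{\perp\perp}$. Let $b \in A$, let $d \in B$ be positive and invertible with $b^*qb \leq d$, and put $T = bd^{-1}b^*$. If $qTp$ is negligible for $q - qTq$, then there exists $g \in A$ with
$$qg = qb, \qquad g^*g \leq d .$$
If $bq = qbq$, then also $gq = bq$.

More generally, let $x \in B$ with $\Vert qx \Vert \leq 1$, put $T = xx^*$, and suppose that $qTp$ is negligible for $q - qTq$. Then $\theta_1 = \max \{ \theta \in [0,1] : \Vert (q + \theta p)x \Vert \leq 1 \}$ is positive. For all $\theta \in (0,\theta_1)$ and $\eta > 0$ there exists $u \in U_\eta$, invertible in $A^1$, with $\Vert ux \Vert \leq 1$ and $\Vert u^{-1} \Vert \leq 1/\theta$. In the first assertion one may take $g = ub$, for such a $u$ associated with $x = bd^{-\frac12}$.
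\end{theorem}

\begin{proof}
We begin with the second assertion. The set $S = U_\eta \, x$ is bounded and $\sigma$-convex. Its weak* closure contains $z = qx$, and $qs = z$ for all $s \in S$. We have $q - zz^* = q - qTq$. If $s = ux$ with $u \in U_\eta$, then $u^*$ is a contraction commuting with $p$, so that
$$zs^*p = qTu^*p = (qTp)u^* .$$
These operators are therefore uniformly negligible for $q - qTq$. Apply Lemma \ref{convex} with $s = x$. It shows that $\theta_1 > 0$, and provides $u' \in U_\eta$ such that $u = \theta 1 + (1-\theta)u' \in U_\eta$ satisfies $\Vert ux \Vert \leq 1$. Since $\Vert 1-u \Vert = (1-\theta)\Vert 1-u' \Vert \leq 1-\theta$, the Neumann series shows that $u$ is invertible in $A^1$, with $\Vert u^{-1} \Vert \leq 1/\theta$.

Now take $x = bd^{-\frac12}$. The inequality $b^*qb \leq d$ says that $\Vert qx \Vert \leq 1$. With $u$ as above, $g = ub$ lies in $A$ and $qg = qb$. Also $\Vert gd^{-\frac12} \Vert \leq 1$, which means that $g^*g \leq d$. If $bq = qbq$ then $gq = uqbq = bq$.
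\end{proof}

{\sc Remarks.} 1) If $b$ and $d$ commute with $q$ then $qTp = 0$, and $b^*qb \leq d$ is equivalent to $qb^*bq \leq qd$. So Theorem \ref{main} contains \cite[Theorem 3.4]{Bnpi}. The example offered in \cite{Bnpi} to show that $dq = qd$ cannot be dropped does not satisfy the necessary condition $b^*qb \leq d$.

2) The number $\theta_1$ cannot be improved. Suppose that $u \in B$ is an invertible contraction with $qu = uq = q$ and $\Vert ux \Vert \leq 1$, and let $\theta = \Vert u^{-1} \Vert^{-1}$. Then $(q + \theta p)u^{-1}$ is a contraction, so $\Vert (q + \theta p)x \Vert \leq 1$ and $\theta \leq \theta_1$.

3) The control $d \in B_+$ need not be invertible if $b = xd^{\frac12}$ with $x$ as in the theorem. Indeed $g = ub$ still satisfies $g^*g \leq d$.

4) For $d = 1$ and $\Vert qb \Vert = 1$, the theorem is a sufficient condition for $b$ to attain its distance to the right ideal $\{ a \in A : qa = 0 \}$. The commuting case of this is \cite[Theorem 2.1]{BRII}.

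\medskip

Here is a concrete instance. Let $A$ be the $2 \times 2$ matrices over the disk algebra, let $B = C({\mathbb T},M_2)$, and let $q = {\rm diag}(1,\chi_F)$ for a closed Lebesgue null set $F \subset {\mathbb T}$. Suppose that $b \in A$ has rows $b_1, b_2$, with $|b_1| \leq 1$ on ${\mathbb T}$ and $\Vert b \Vert \leq 1$ on $F$. The theorem gives a contraction in $A$ with first row $b_1$ which equals $b$ on $F$, provided that $|\langle b_1,b_2 \rangle|^2 = o(1 - |b_1|^2)$ as $|b_1| \to 1$ off $F$. By contrast, $bb^*$ commutes with $q$ only if the two rows are orthogonal everywhere off $F$.

For solutions of the form $ub$ with $u$ invertible there is an exact criterion, and it does not depend on $A$.

\begin{corollary} \label{crit}
Let $x \in B$ with $\Vert qx \Vert \leq 1$, and put $T = xx^*$, $\Delta = q - qTq$ and $\Gamma = qTp$. The following are equivalent:
\begin{itemize}
\item[(i)] There is an invertible $u \in A^1$ with $qu = uq = q$ and $\Vert ux \Vert \leq 1$.
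\item[(ii)] There is an invertible $u \in B$ with these properties.
\item[(iii)] $T \leq 1 + h$ for some $h \in B_+$ with $qh = 0$.
\end{itemize}
These hold if $\Gamma$ is negligible for $\Delta$, and they imply that $\Gamma\Gamma^* \leq C\Delta$ for some $C$. If $0$ is not a limit point of the spectrum of $\Delta$, then they are equivalent to $E(0)\Gamma = 0$.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Given (ii), the selfadjoint element $k = u^{-1}(u^{-1})^* - 1$ satisfies $qk = 0$ and $T \leq 1 + k$, so (iii) holds with $h = |k|$. Given (iii), apply Theorem \ref{main} to $(1+h)^{\frac12}$ in place of $x$. We obtain an invertible $u \in U_\eta$ with $uTu^* \leq u(1+h)u^* \leq 1$, which gives (i).

Negligibility implies (i) by Theorem \ref{main}. If (iii) holds and $C = 1 + \Vert h \Vert$, then $T \leq q + Cp$. Hence $\Delta - \Gamma - \Gamma^* + Cp \geq 0$, and a Schur complement gives $\Gamma\Gamma^* \leq C\Delta$. This forces $E(0)\Gamma = 0$. Finally, if $E(0)\Gamma = 0$ and $0$ is not a limit point of the spectrum, then $\rho(t) = 0$ for small $t$, so $\Gamma$ is negligible by Lemma \ref{dini}.
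\end{proof}

{\sc Remark.} Adding the elements $h$ in (iii) shows that one $u$ will serve for finitely many elements $x$ at once.

\medskip

We can also interpolate on the other side. A result of this kind, with $d$ commuting with an element that peaks at $q$, appears in \cite[Corollary 5.4]{BRII}.

\begin{corollary} \label{other}
Let $b \in A$, and let $d \in B$ be positive and invertible, with $dq = qd$ and $qb^*bq \leq qd$. Put $T = d^{-\frac12}b^*bd^{-\frac12}$. If $qTp$ is negligible for $q - qTq$, then there exists $g \in A$ with $gq = bq$ and $g^*g \leq d$.
\end{corollary}

\begin{proof}
Put $f = d^{-\frac12}$, $S = \{ fu^*b^* : u \in U_1 \}$ and $z = qfb^*$. Then $z$ is in the weak* closure of $S$, we have $qs = z$ for $s \in S$, and $zz^* = qTq \leq q$. For $s = fu^*b^*$ we have $zs^*p = (qTp)f^{-1}uf$, and these operators are uniformly negligible. By Lemma \ref{convex} there exists $u \in U_1$ with $\Vert buf \Vert \leq 1$. Take $g = bu$.
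\end{proof}

\section{Null projections and Bishop's theorem}

In this section $q \in B^{**}$ is any closed projection, and $X$ is a closed subspace of $B$. We need Hay's distance formula \cite[Proposition 3.1]{Hay} (see also \cite[Lemma 3.1]{Bnpi}): if $qX \subset X^{\perp\perp}$ and $N = \{ x \in X : qx = 0 \}$, then the distance from $x \in X$ to $N$ equals $\Vert qx \Vert$. In particular $qX$ is isometric to $X/N$, and so is norm closed. The next lemma is a routine consequence, and its first part is a local form of \cite[Proposition 3.4]{Hay}.

\begin{lemma} \label{oneside}
Suppose that $qX \subset X^{\perp\perp}$, and let $N = \{ x \in X : qx = 0 \}$.
\begin{itemize}
\item[(1)] If $y \in B$ and $qy \in X^{\perp\perp}$, then $qy \in qX$.
\item[(2)] $N^{\perp\perp} = pX^{\perp\perp}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J = \{ y \in B : qy = 0 \}$. Since $p$ is open, $J^{\perp\perp} = pB^{**}$.

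(1) We have $y = qy + py \in X^{\perp\perp} + J^{\perp\perp}$. So every functional in $B^*$ which annihilates $X + J$ annihilates $y$, and $y$ lies in the norm closure of $X + J$. Hence $qy$ lies in the norm closure of $qX$, which is $qX$.

(2) Clearly $N^{\perp\perp} \subset pX^{\perp\perp}$. Let $\varphi \in N^\perp$. By the distance formula, $qx \mapsto \varphi(x)$ is a well defined bounded functional on $qX$. Extend it to a bounded functional $\psi$ on $qB$, and define $\varphi' \in B^*$ by $\varphi'(y) = \psi(qy)$. Then $\varphi'$ agrees with $\varphi$ on $X$, hence on $X^{\perp\perp}$. It also annihilates $J$, hence $pB^{**}$. Since $qX^{\perp\perp} \subset X^{\perp\perp}$ by weak* continuity, we have $pX^{\perp\perp} \subset X^{\perp\perp} \cap pB^{**}$. So $\varphi$ annihilates $pX^{\perp\perp}$.
\end{proof}

Taking adjoints gives a right-handed version of this lemma. The obstacle identified in \cite{Bbish} is that the two versions, applied to $X$, produce different left and right interpolants. We avoid it by applying the right-handed version to $N$ rather than to $X$.

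\begin{lemma} \label{twoside}
Suppose that $qX + Xq \subset X^{\perp\perp}$, and let $X_0 = \{ x \in X : x = pxp \}$. Then $X_0^{\perp\perp} = pX^{\perp\perp}p$. For $b \in B$, there exists $a \in X$ with $qa = qb$ and $aq = bq$ if and only if $qb$ and $bq$ both lie in $X^{\perp\perp}$.
\end{lemma}

\begin{proof}
Let $N$ be as in Lemma \ref{oneside}. If $y \in N$ then $yq = p(yq) \in pX^{\perp\perp} = N^{\perp\perp}$. So the right-handed version of Lemma \ref{oneside} applies to $N$. Since $X_0 = \{ y \in N : yq = 0 \}$, its second part gives $X_0^{\perp\perp} = N^{\perp\perp}p = pX^{\perp\perp}p$.

The condition on $b$ is plainly necessary. If it holds, choose $a_1 \in X$ with $qa_1 = qb$, and put $y = b - a_1$. Then $y = py$ and $yq \in X^{\perp\perp}$, so $yq \in pX^{\perp\perp} = N^{\perp\perp}$. Hence $yq = a_2q$ for some $a_2 \in N$. Take $a = a_1 + a_2$.
\end{proof}

The hypothesis $qX + Xq \subset X^{\perp\perp}$ holds whenever $X$ is a subalgebra with $q \in (X^1)^{\perp\perp}$. So the next result is a second extension of \cite[Theorem 3.4]{Bnpi}. In it $X$ need not be an algebra, $b$ need not lie in $X$, and neither $b$ nor $d$ need commute with $q$.

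\begin{theorem} \label{bishop}
Let $X$ be a closed subspace of a unital $C^*$-algebra $B$, and let $q \in B^{**}$ be a closed projection with $qX + Xq \subset X^{\perp\perp}$. Let $b \in B$ satisfy $bq = qbq$ and $qb \in X^{\perp\perp}$, and let $d \in B$ be positive and invertible with $b^*qb \leq d$. If $qbd^{-1}p$ is negligible for $q - qbd^{-1}b^*q$, then there exists $g \in X$ with
$$qg = qb, \qquad gq = bq, \qquad g^*g \leq d .$$
\end{theorem}

\begin{proof}
We have $bq = (qb)q \in X^{\perp\perp}$, so by Lemma \ref{twoside} there exists $a \in X$ with $qa = qb$ and $aq = bq$. Since $paq = 0$, the same lemma gives $pa = pap \in X_0^{\perp\perp}$. By Goldstine's theorem, $qb = a - pa$ lies in the weak* closure of the closed bounded convex set
$$G = \{ a - x : x \in X_0, \ \Vert x \Vert \leq \Vert a \Vert \} \subset X .$$
Every $y \in G$ satisfies $qy = qb$, $yq = bq$ and $py = pyp$. Put $S = Gd^{-\frac12}$ and $z = qbd^{-\frac12}$. Then $z$ is a contraction in the weak* closure of $S$, and $qs = z$ for $s \in S$. For $s = yd^{-\frac12}$ we have
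$$zs^*p = qbd^{-1}y^*p = (qbd^{-1}p) \, y^*p .$$
As $G$ is bounded, these operators are uniformly negligible for $q - zz^*$. By Lemma \ref{convex} there exists $g \in G$ with $\Vert gd^{-\frac12} \Vert \leq 1$.
\end{proof}

Case (1) of the following corollary answers the question from \cite{Bbish} described in the introduction: it says that condition (iii) of \cite[Theorem 2.2]{Bbish} holds for every closed $A$-null projection. When $B$ is commutative, case (2) is Bishop's theorem \cite{Bish}.

\begin{corollary}[Bishop's theorem for null projections] \label{null}
Let $q \in B^{**}$ be a closed projection, and suppose that either
\begin{itemize}
\item[(1)] $X$ is a closed subalgebra of $B$ with $qB \subset X^{\perp\perp}$, or
\item[(2)] $X$ is a closed subspace of $B$ with $qB + Bq \subset X^{\perp\perp}$.
\end{itemize}
Let $b \in B$ and the invertible positive element $d \in B$ commute with $q$, and suppose that $qb^*bq \leq qd$. Then there exists $g \in X$ with $gq = qg = bq$ and $g^*g \leq d$.
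\end{corollary}

\begin{proof}
In case (1) the algebra $X^{\perp\perp}$ contains $q = q1$. So in both cases $qX + Xq \subset X^{\perp\perp}$ and $qb \in X^{\perp\perp}$. Also $b^*qb \leq d$ and $qbd^{-1}p = 0$. Apply Theorem \ref{bishop}.
\end{proof}

\section{Sharpness}

By a {\em problem} we now mean a choice of $A, B, q, b, d$ as in the first two sentences of Theorem \ref{main}, so that $b^*qb \leq d$ but negligibility is not assumed. A {\em solution} is an element $g \in A$ satisfying (\ref{problem}), and $\Delta, \Gamma$ are defined by (\ref{data}).

Let $\Delta_0$ be a positive contraction on a Hilbert space $H_0$, and let $\Gamma_0$ be a bounded operator with range in $H_0$. We write $E_0(t)$ and $\rho_0(t)$ for the associated objects from Section 2. We call a problem {\em subordinate} to $(\Delta_0,\Gamma_0)$ if
$$\Vert \varphi(\Delta)\Gamma \Vert \leq \Vert \varphi(\Delta_0)\Gamma_0 \Vert, \qquad \varphi \in C[0,1] .$$
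Thus its commutator is no larger than $\Gamma_0$ on any part of the spectrum. Every problem is subordinate to its own pair $(\Delta,\Gamma)$.

\begin{theorem} \label{sharp}
Every problem subordinate to $(\Delta_0,\Gamma_0)$ has a solution if and only if $\Gamma_0$ is negligible for $\Delta_0$. If $\Gamma_0$ is not negligible, then there are subordinate problems with no solution of each of the following kinds:
\begin{itemize}
\item[(a)] $b = 1$ and $A$ is commutative. Here there is not even an element $g \in B$ with $qg = gq = q$ and $g^*g \leq d$.
\item[(b)] $d = 1$ and $q$ is $A$-null.
\end{itemize}
\end{theorem}

\begin{proof}
Take a continuous $\psi$ with $\chi_{[0,t]} \leq \psi \leq \chi_{[0,2t]}$, and use the functions $\varphi(\lambda) = (\lambda + \sigma)^{-\frac12}\psi(\lambda)$. This shows that $\rho(t) \leq \rho_0(2t)$ for any subordinate problem. So if $\Gamma_0$ is negligible, then Lemma \ref{dini} and Theorem \ref{main} provide a solution.

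Suppose that $\Gamma_0$ is not negligible. By Lemma \ref{dini} there exists $\kappa \in (0,1]$ with $\rho_0(t)^2 > \kappa$ for all $t > 0$. Put $t_n = 10^{-n}$ for $n \geq 1$, let $H_n$ be the range of $E_0(t_n)$, and let $\Delta_n$ be the restriction of $\Delta_0$ to $H_n$. By the definition of $\rho_0$, there are $\sigma_n \in (0,t_n]$ and vectors $\zeta_n$ of norm at most $1$ such that $\xi_n = E_0(t_n)\Gamma_0\zeta_n$ satisfies
\begin{equation} \label{kappa}
\langle (\Delta_n + \sigma_n)^{-1}\xi_n, \xi_n \rangle = \kappa .
\end{equation}
It follows that $\Vert \xi_n \Vert^2 \leq 2t_n$.

Let $B$ be the unitization of the $c_0$-direct sum of the algebras $B_n = B(H_n \oplus {\mathbb C})$, so that $B^{**} = {\mathbb C} \oplus \prod_n B_n^{**}$. Let $p_n \in B_n$ be the projection onto the summand ${\mathbb C}$. The weak* sum $p = \sum_n p_n$ is an open projection, and we put $q = 1-p$. The elements $y \in B$ with $y = pyp$ are exactly the sums $\sum_n y_np_n$ with $(y_n) \in c_0$. Define $T = (T_n)$ and $c = (c_n)$ by
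$$T_n = \begin{pmatrix} 1 - \Delta_n & \xi_n \\ \xi_n^* & 1 \end{pmatrix}, \qquad c_n = \begin{pmatrix} (1 - \Delta_n - \xi_n\xi_n^*)^{\frac12} & \xi_n \\ 0 & 1 \end{pmatrix} .$$
The square root makes sense because $\Delta_n + \xi_n\xi_n^* \leq 3t_n$. Both $T_n - 1$ and $c_n - 1$ tend to $0$, so $T, c \in B$. Also $cc^* = T$, and $T$ is invertible since $\Vert T_n - 1 \Vert \leq t_n + \sqrt{2t_n} < \frac35$. We have $\Delta = q - qTq = 0 \oplus (\Delta_n) \geq 0$ and $\Gamma = qTp = 0 \oplus (\xi_n)$. Therefore, for $\varphi \in C[0,1]$,
$$\Vert \varphi(\Delta)\Gamma \Vert = \sup_n \Vert E_0(t_n)\varphi(\Delta_0)\Gamma_0\zeta_n \Vert \leq \Vert \varphi(\Delta_0)\Gamma_0 \Vert .$$

We claim that no $y = pyp \in B$ satisfies $(1-y)T(1-y)^* \leq 1$. If one did, then with $v_n = 1 - y_n$ the $n$th coordinate of this inequality would give
$$\begin{pmatrix} \Delta_n + \sigma_n & -\overline{v_n} \, \xi_n \\ -v_n\xi_n^* & 1 - |v_n|^2 \end{pmatrix} \geq 0 .$$
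By (\ref{kappa}) and a Schur complement, $(1+\kappa)|v_n|^2 \leq 1$. This contradicts $v_n \to 1$, and proves the claim.

For (a), let $A$ be the closed span of $1$ and the $p_n$, so that $q \in A^{\perp\perp}$. Let $b = 1$ and $d = T^{-1}$. Then $bd^{-1}b^* = T$, so this is a subordinate problem. If $g \in B$ and $qg = gq = q$, then $g = 1-y$ with $y = pyp$. The inequality $g^*g \leq d$ is equivalent to $gTg^* \leq 1$, so it is excluded by the claim. Every $g \in A$ commutes with $q$, so the problem has no solution.

For (b), let $A = \{ a \in B : paq = 0 \}$, a closed unital subalgebra. It contains each $p_n$, and it contains $qk$ for every $k$ in the $c_0$-direct sum. Hence $q \in A^{\perp\perp}$ and $qB \subset A^{\perp\perp}$. Let $b = c \in A$ and $d = 1$, so that again $bd^{-1}b^* = T$. If $g \in A$ and $qg = qb$, then $y = b - g$ satisfies $y = py = pyp$. Since $pb = p$ we have $yb = y$, and so $g = (1-y)b$. By the claim, $g$ is not a contraction.
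\end{proof}

{\sc Remarks.} 1) In (a) we have $qbd^{-1}p = \Gamma$. So the negligibility hypothesis in Theorem \ref{bishop} is optimal in the same sense, even for $X = B$.

2) The phrase `for every $\epsilon$' in (\ref{negl}) cannot be replaced by any single $\epsilon > 0$. Indeed, take $\Delta_0 = {\rm diag}(2^{-j})$ on $\ell^2$ and $\Gamma_0 = (\epsilon\Delta_0)^{\frac12}$. Then $\rho_0(t)^2 = \epsilon$ for all $t$, so $\Gamma_0$ is not negligible. The resulting unsolvable problems satisfy $\Gamma\Gamma^* \leq \epsilon\Delta$, as one sees by taking $\varphi(\lambda) = (\lambda + \sigma)^{-\frac12}$.

\begin{corollary} \label{threshold}
Let $\omega : (0,1] \to [0,\infty)$ be nondecreasing. Every problem with $\Vert E(t)\Gamma \Vert \leq \omega(t)$ for all $t \in (0,1]$ has a solution if and only if
$$\int_0^1 \frac{\omega(t)^2}{t^2} \, dt < \infty .$$
\end{corollary}

\begin{proof}
If the integral is finite, apply Lemma \ref{dini} and Theorem \ref{main}. Suppose that it is infinite. For $j \geq 1$ put $m_j = \min \{ \omega(2^{-j})^2, 2^{-j} \}$ and $\mu_j = m_j - m_{j+1} \geq 0$. By (\ref{dyadic}) we have $\sum_j 2^jm_j = \infty$. Since $m_j = \sum_{i \geq j}\mu_i$, we also have $\sum_j 2^jm_j \leq 2\sum_i 2^i\mu_i$, so the last series diverges.

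Let $\Delta_0 = {\rm diag}(2^{-j})$ on $\ell^2$, and let $\Gamma_0 : {\mathbb C} \to \ell^2$ be given by the vector $(\mu_j^{\frac12})$. Then
$$\Vert E_0(t)\Gamma_0 \Vert^2 = \sum_{2^{-j} \leq t}\mu_j \leq \omega(t)^2, \qquad \rho_0(t)^2 = \sum_{2^{-j} \leq t}2^j\mu_j = \infty .$$
By Lemma \ref{dini} and Theorem \ref{sharp}, some subordinate problem has no solution. Choose continuous functions $\varphi_k$ decreasing pointwise to $\chi_{[0,t]}$. Since $\Gamma_0$ is a vector, this problem satisfies
$$\Vert E(t)\Gamma \Vert \leq \inf_k \Vert \varphi_k(\Delta)\Gamma \Vert \leq \inf_k \Vert \varphi_k(\Delta_0)\Gamma_0 \Vert = \Vert E_0(t)\Gamma_0 \Vert \leq \omega(t) . \qedhere$$
\end{proof}

\end{document}
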